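\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Complex}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Pa}{\mathrm P}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\WF}{WF}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An energy estimate for the CR Paneitz operator]
{On the CR Paneitz operator: a proof of Hsiao's theorem by one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

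\begin{abstract}
Let $X$ be a compact embeddable strongly pseudoconvex CR three-manifold, with
Paneitz operator $\Pa$ and Szeg\H{o} projection $S$. We give a short proof of
the following results of Hsiao. (I) $\Pa$ is self-adjoint with closed range, and
its partial inverse gains two derivatives. (II) The orthogonal projections onto
$\Ker\Pa$, onto the CR pluriharmonic functions and onto the real parts of CR
functions differ from $S+\ol S$ by smoothing operators. (III) The spectrum of
$\Pa$ is discrete. We use the closed range of $\ddbar_b$ and one energy estimate
for a first order operator. No parametrix for $\Pa$ or for the Kohn Laplacian is
needed, and neither is the Heisenberg calculus or the calculus of type
$(\frac12,\frac12)$. The theorem of Boutet de Monvel and Sj\"ostrand serves only
to rewrite (II) as a formula for the kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{s-intro}

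Let $(X,T^{1,0}X)$ be a strongly pseudoconvex CR three-manifold which is compact,
orientable and CR embeddable in a complex Euclidean space. Its Paneitz operator
$\Pa$ appears in embeddability criteria~\cite{CCY12} and in the conformal
geometry of CR pluriharmonic functions~\cite{CY13}. Since $\Pa$ annihilates all
CR functions and their conjugates, it is not hypoelliptic, and elliptic theory
leaves the following questions open.

(I) Is $\Pa$ self-adjoint with closed range, and how regular are the solutions
of $\Pa u=f$?

(II) What are the singularities of the orthogonal projections onto $\Ker\Pa$ and
onto the CR pluriharmonic functions?

(III) Is the spectrum of $\Pa$ discrete?

Hsiao~\cite{Hs15} answered all three. He built a parametrix for $\Pa$ from the
partial inverse of the Kohn Laplacian, using a heat equation construction and
operators of type $(\frac12,\frac12)$. Takeuchi~\cite{Ta23} simplified this
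construction by carrying it out in the Heisenberg calculus of Beals and
Greiner~\cite{BG88}; see also~\cite{Ta24} and~\cite[Section~6]{Ta25}. The aim of
this paper is to prove Hsiao's theorem without such a construction.

We first fix the setting. Let $\theta$ be a contact form with kernel
${\rm Re\,}T^{1,0}X$ such that
\begin{equation}\label{e-levi}
\langle\,Z\,|\,W\,\rangle:=-\frac1{2i}\,d\theta(Z,\ol W),\qquad Z,W\in T^{1,0}X,
\end{equation}
is positive definite. Extend \eqref{e-levi} to $T^{0,1}X$ by conjugation, and
then to $\Complex TX$ by making $T^{1,0}X$, $T^{0,1}X$ and the Reeb field
mutually orthogonal, the last of length one. The volume density $dv_X$ of this
metric is a constant multiple of $\abs{\theta\wedge d\theta}$, so the two
densities define the same adjoints and orthogonal projections. We take the $L^2$
inner products $(\,\cdot\,|\,\cdot\,)$, and all distribution kernels, with
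respect to $dv_X$. For an operator $A$ on functions, put
$\ol Au:=\ol{A\ol u}$.

Let $\ddbar_b:C^\infty(X)\to\Omega^{0,1}(X)$ be the tangential Cauchy--Riemann
operator and let $\Box_b=\ddbar_b^*\ddbar_b$. The Paneitz operator is
\begin{equation}\label{e-P}
\Pa=\ol\Box_b\Box_b+Q\ddbar_b,
\end{equation}
where the first order differential operator $Q:\Omega^{0,1}(X)\to C^\infty(X)$
is, up to a normalizing constant,
$\alpha\mapsto i(A^{\bar1\bar1}\alpha_{\bar1})_{,\bar1}$, and $A_{11}$ is the
pseudohermitian torsion. It is real ($\ol\Pa=\Pa$) and symmetric on
$C^\infty(X)$; see~\cite[Section~2]{Ta24} or~\cite[Section~3]{Ta25}. Only the
order of $Q$ will matter. (In~\cite{Hs15}, $\Pa$ is specified by a list of
properties. Remark~\ref{r-axioms} shows that our proof applies to that
description as well.) We consider $\Pa$ on the maximal domain
\[\Dom\Pa=\set{u\in L^2(X);\ \Pa u\in L^2(X)},\]
on which it is closed and densely defined.

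Let $\mathcal P$ be the space of real smooth functions that are locally real
parts of smooth CR functions, and let $\mathcal P_0\subset\mathcal P$ consist of
the real parts of global smooth CR functions. We write $\hat{\mathcal P}$ and
$\hat{\mathcal P}_0$ for the closed complex linear spans of these spaces in
$L^2(X)$. Since $\Pa$ is real, \eqref{e-P} gives
\[\hat{\mathcal P}_0\subset\hat{\mathcal P}\subset\Ker\Pa.\]
Denote the orthogonal projections onto these three spaces by $\tau_0$, $\tau$
and $\Pi$. Thus $\tau_0$ and $\tau$ are the complex linear extensions of the
projections onto the corresponding real spaces. The Szeg\H{o} projection $S$ is
the orthogonal projection onto $\set{u\in L^2(X);\ \ddbar_bu=0}$. We write
$A\equiv B$ when $A-B$ has a smooth kernel.

The following is the main theorem of~\cite{Hs15}, where it is stated for integer
$s$.

\begin{thm}\label{t-main}
The operator $\Pa:\Dom\Pa\subset L^2(X)\to L^2(X)$ is self-adjoint and has closed
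range. Let $N:L^2(X)\to\Dom\Pa\cap(\Ker\Pa)^\perp$ be its partial inverse, so
that $\Pa N+\Pi=I$ on $L^2(X)$ and $N\Pa+\Pi=I$ on $\Dom\Pa$. For every
$s\in\Real$, the maps
\begin{equation}\label{e-cont}
\Pi,\tau,\tau_0:H^s(X)\to H^s(X),\qquad N:H^s(X)\to H^{s+2}(X)
\end{equation}
are continuous, and
\begin{equation}\label{e-equiv}
\Pi\equiv\tau\equiv\tau_0\equiv S+\ol S.
\end{equation}
With the phase $\varphi$ and the symbol $a$ of Theorem~\ref{t-BS} below,
\begin{equation}\label{e-kernel}
\Pi(x,y)\equiv\int_0^\infty e^{i\varphi(x,y)t}a(x,y,t)\,dt
+\int_0^\infty e^{-i\ol\varphi(x,y)t}\,\ol a(x,y,t)\,dt.
\end{equation}
\end{thm}

We also recover two further results of~\cite{Hs15}.

\begin{cor}\label{c-finite}
Each of $\hat{\mathcal P}^\perp\cap\Ker\Pa$,
$\hat{\mathcal P}_0^\perp\cap\Ker\Pa$ and
$\hat{\mathcal P}_0^\perp\cap\hat{\mathcal P}$ has finite dimension and consists
of smooth functions.
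\end{cor}

The first of these spaces is in fact zero, by a later theorem of
Takeuchi~\cite{Ta20} which we do not use.

\begin{thm}\label{t-spec}
$\Spec\Pa$ has no accumulation point in $\Real$. Its non-zero points are
eigenvalues of finite multiplicity with smooth eigenfunctions.
\end{thm}

Our proof rests on the implication
\begin{equation}\label{e-key}
u\in L^2(X),\quad\Pa u\in H^s(X)\quad\Longrightarrow\quad
u-Su-\ol Su\in H^{s+2}(X).
\end{equation}
The characteristic set of $\Pa$ has two halves, which complex conjugation
exchanges, so it is enough to work on one of them. There we read \eqref{e-P} as
an equation for $\ddbar_bu$:
\[(\ol\Box_b\ddbar_b^*+Q)\,\ddbar_bu=\Pa u.\]
On the half where CR functions can be singular, both $\ol\Box_b$ and
$\ddbar_b^*$ are hypoelliptic. Together they gain $\frac32$ derivatives, while
$Q$ costs only one. Hence $\ddbar_bu$ is $\frac32$ derivatives better than
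$\Pa u$, and $u-Su$ is half a derivative better still. All these gains, and the
Sobolev continuity of $S$, are cases of Lemma~\ref{l-energy}.

The proofs in \cite{Hs15,Ta23,Ta25} first place $S$ and the partial inverse of
$\Box_b$ in a non-classical pseudodifferential calculus. They then estimate the
commutator $[S,\ol\Box_b]$, use the oscillatory integral for $S$ to obtain
$S\ol S\equiv0$, and correct an approximate inverse of $\Pa$ to arbitrary order.
None of these steps occurs here. The Heisenberg calculus does give information
beyond Theorem~\ref{t-main}, such as estimates in Folland--Stein spaces, and we
make no claim about that.

Several of our ingredients come from earlier work. The half derivative estimate
from a positive commutator is H\"ormander's~\cite{Ho66}. Treating the two halves
of the characteristic set separately, and writing $u-Su=\ddbar_b^*\alpha$ on the
half where $\ddbar_b$ is not hypoelliptic, is Kohn's method~\cite{Ko85}. That
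$\Pa$ factors through $\ddbar_b$ is noted in~\cite{Ta24}. A priori estimates for
$\Pa$ were deduced from subelliptic estimates for $\Box_b$ and $\ol\Box_b$ by
Case, Chanillo and Yang~\cite[Section~2]{CCY16} and by Chang, Kuo and
Saotome~\cite[Section~4]{CKS19}. These are the closest precedents for
\eqref{e-key} that avoid a parametrix for $\Pa$. Finally, we pass from the case
$s=0$ of \eqref{e-key} to self-adjointness and closed range as
Hsiao~\cite{Hs15} does.

\subsection{The phase $\varphi$}

The phase and the symbol in \eqref{e-kernel} are, as in~\cite{Hs15}, those of
the Szeg\H{o} kernel. We quote the theorem of Boutet de Monvel and
Sj\"ostrand~\cite{BS76} in the form given in~\cite[Part~I]{Hs10}. Further
properties of $\varphi$ can be found there and in~\cite{HM17}.

\begin{thm}\label{t-BS}
We have $S(x,y)\equiv\int_0^\infty e^{i\varphi(x,y)t}a(x,y,t)\,dt$. Here
$\varphi\in C^\infty(X\times X)$ vanishes exactly on the diagonal and satisfies
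\[{\rm Im\,}\varphi\geq0,\qquad d_x\varphi|_{x=y}=-\theta(x),\qquad
\varphi(x,y)=-\ol\varphi(y,x),\]
and $a\in S^1_{\rm cl}(X\times X\times\,]0,\infty[)$ is a classical symbol with
\[a(x,y,t)\sim\sum_{j=0}^\infty a_j(x,y)t^{1-j},\qquad
a_j\in C^\infty(X\times X),\qquad a_0(x,x)=\tfrac12\pi^{-2}.\]
\end{thm}

We use this theorem once, to pass from \eqref{e-equiv} to \eqref{e-kernel}. All
our other assertions are proved without it.

\section{Preliminaries}\label{s-prelim}

We write $H^s=H^s(X)$ for the usual Sobolev space, $\norm{\cdot}_s$ for its
norm, and $\norm{\cdot}$ for the $L^2$ norm. Let $\Psi^m$ be the space of
classical pseudodifferential operators of order $m$ on $X$, and let
$\WF(A)\subset T^*X\setminus0$ be the microsupport of $A\in\Psi^m$.

For $\rho=(x,\xi)\in T^*X\setminus0$ and $u\in\mathscr D'(X)$, we write
$u\in H^s_\rho$ if $Au\in L^2(X)$ for some $A\in\Psi^s$ that is elliptic at
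$\rho$. This condition is open and conic in $\rho$, and it depends only on $u$
near $x$. We need the following textbook facts
(see~\cite[Section~18.1]{Ho85} and~\cite[Chapter~II]{Tay81}).

\begin{enumerate}
\item[(A)] $u\in H^s$ if and only if $u\in H^s_\rho$ for all $\rho$. Also,
$u\in H^s_{(x,\xi)}$ if and only if $\ol u\in H^s_{(x,-\xi)}$.
\item[(B)] Let $A\in\Psi^m$. If $u\in H^s_\rho$, then $Au\in H^{s-m}_\rho$, and
the converse holds when $A$ is elliptic at $\rho$. If $u\in H^s_\rho$ for all
$\rho\in\WF(A)$, then $Au\in H^{s-m}$. For $B\in\Psi^1$, we have
$[B,A]\in\Psi^m$, and both $BA$ and $[B,A]$ have microsupport in
$\WF(A)\cap\WF(B)$.
\item[(C)] (G\aa rding's inequality.) If the principal symbol of $A\in\Psi^1$ is
strictly positive on $T^*X\setminus0$, then
$\norm{f}_{1/2}^2\leq C\big({\rm Re\,}(Af\,|\,f)+C\norm{f}^2\big)$ for
$f\in C^\infty(X)$.
\item[(D)] (Friedrichs mollifiers.) There are smoothing operators
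$J_\varepsilon$, $0<\varepsilon\leq1$, with $J_\varepsilon u\to u$ in
$\mathscr D'(X)$ as $\varepsilon\to0$, such that for every $B\in\Psi^1$ and
$s\in\Real$, the operators $J_\varepsilon$ and $[B,J_\varepsilon]$ are bounded on
$H^s$ uniformly in $\varepsilon$.
\end{enumerate}

Since $X$ is embeddable, the maximal $L^2$ extension of $\ddbar_b$ has closed
range. This is Kohn's theorem~\cite{Ko86}, applied with the filling provided
by~\cite{HL75}; see also~\cite{Ba12}. The Hilbert space adjoint of $\ddbar_b$
then has closed range too, and this range is $(\Ker\ddbar_b)^\perp$. Thus
\begin{equation}\label{e-kohn}
\text{for each $u\in L^2(X)$ there is an $L^2$ form $\alpha$ with
$u-Su=\ddbar_b^*\alpha$.}
\end{equation}

The next lemma lets us work with non-negative Sobolev orders only.

\begin{lem}\label{l-soft}
Let $A$ be bounded and self-adjoint on $L^2(X)$, and let $m\geq0$. If
$A(H^s)\subset H^{s+m}$ for all $s\geq0$, then $A$ defines a continuous map
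$H^s\to H^{s+m}$ for all $s\in\Real$. If $A(L^2(X))\subset C^\infty(X)$, then
$A\equiv0$.
\end{lem}

\begin{proof}
The closed graph theorem gives continuity for $s\geq0$, duality gives it for
$s\leq-m$, and interpolation covers $-m<s<0$. If $A(L^2(X))\subset C^\infty(X)$,
this applies to every $m$, so the kernel of $A$ is smooth.
\end{proof}

\section{Microlocal analysis for $\ddbar_b$}\label{s-dbar}

For a differential operator $L$, let $L^*$ denote its formal adjoint. The
following lemma is the energy estimate of the title.

\begin{lem}\label{l-energy}
Let $L$ be a scalar first order differential operator on $X$, and suppose that
the principal symbol of $[L^*,L]\in\Psi^1$ is positive at $\rho$. Then, for
$v,h\in\mathscr D'(X)$ and $s\in\Real$,
\begin{equation}\label{e-energy}
Lv-h\in H^s_\rho,\quad L^*h\in H^{s-1/2}_\rho\quad\Longrightarrow\quad
v\in H^{s+1/2}_\rho,\quad h\in H^s_\rho.
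\end{equation}
In particular, taking $h=0$ and $h=Lv$ respectively,
\begin{align}
Lv\in H^s_\rho\quad&\Longrightarrow\quad v\in H^{s+1/2}_\rho,\label{e-half}\\
L^*Lv\in H^s_\rho\quad&\Longrightarrow\quad
v\in H^{s+1}_\rho,\quad Lv\in H^{s+1/2}_\rho.\label{e-one}
\end{align}
\end{lem}

\begin{proof}
Let $0\leq\chi\leq1$ be a smooth cutoff on $T^*X\setminus0$, homogeneous of
degree zero, equal to $1$ near $\rho$ and supported where the symbol of
$[L^*,L]$ is positive. Take $B\in\Psi^1$ with principal symbol
$M(1-\chi)\abs{\xi}$ and $\rho\notin\WF(B)$. For a large constant $M$, the
principal symbol of $[L^*,L]+B$ is positive everywhere. Since
$([L^*,L]f\,|\,f)=\norm{Lf}^2-\norm{L^*f}^2\leq\norm{Lf}^2$, (C) gives
\begin{equation}\label{e-garding}
\norm{f}_{1/2}\leq C\big(\norm{Lf}+\norm{Bf}+\norm{f}\big),\qquad
f\in C^\infty(X).
\end{equation}

The hypothesis of \eqref{e-energy} persists when $s$ is lowered, and the
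conclusion is automatic when $s$ is very negative. By induction in steps of
$\frac12$, we may therefore assume in addition that $v\in H^s_\rho$ and
$h\in H^{s-1/2}_\rho$. Choose $A\in\Psi^s$, elliptic at $\rho$, such that
$\WF(A)$ is disjoint from $\WF(B)$ and our four regularity assumptions hold at
all points of $\WF(A)$. Put $V=Av$ and $W=Ah$. By (B), we have $V\in L^2$,
$BV\in C^\infty$, $W\in H^{-1/2}$, and
\begin{align*}
LV-W&=A(Lv-h)+[L,A]v\in L^2,\\
L^*W&=AL^*h+[L^*,A]h\in H^{-1/2}.
\end{align*}
Put $V_\varepsilon=J_\varepsilon V$ and $W_\varepsilon=J_\varepsilon W$. From now
on $C$ denotes various constants independent of $\varepsilon$. By (D),
\[\norm{V_\varepsilon}+\norm{BV_\varepsilon}+\norm{LV_\varepsilon-W_\varepsilon}
+\norm{L^*W_\varepsilon}_{-1/2}\leq C.\]
Hence \eqref{e-garding} gives
$\norm{V_\varepsilon}_{1/2}\leq C(\norm{W_\varepsilon}+1)$. Integrating by parts,
\begin{align*}
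\norm{W_\varepsilon}^2
&=(W_\varepsilon-LV_\varepsilon\,|\,W_\varepsilon)
+(V_\varepsilon\,|\,L^*W_\varepsilon)\\
&\leq C\big(\norm{W_\varepsilon}+\norm{V_\varepsilon}_{1/2}\big)
\leq C\big(\norm{W_\varepsilon}+1\big).
\end{align*}
So $\norm{W_\varepsilon}$ and $\norm{V_\varepsilon}_{1/2}$ are bounded. Letting
$\varepsilon\to0$, we get $Ah\in L^2$ and $Av\in H^{1/2}$. As $A$ is elliptic at
$\rho$, this proves \eqref{e-energy}.
\end{proof}

When working at a covector $\rho$ over a point $x_0$, we fix a smooth section $Z$
of $T^{1,0}X$ that has length one near $x_0$. Near $x_0$,
\begin{equation}\label{e-local}
\ddbar_b^*\alpha=\ol Z^*\big(\alpha(\ol Z)\big),\qquad
\Box_b=\ol Z^*\ol Z,\qquad\ol\Box_b=Z^*Z,
\end{equation}
and $Z$, $\ol Z$ and $\Pa$ are elliptic outside $\Sigma=\Sigma^-\cup\Sigma^+$,
where
\[\Sigma^\pm=\set{(x,\lambda\theta(x));\ x\in X,\ \pm\lambda>0}.\]
Modulo operators of order zero, $Z^*=-\ol Z$ and $\ol Z^*=-Z$. So for both $L=Z$
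and $L=\ol Z^*$, the principal symbol of $[L^*,L]$ is that of $[Z,\ol Z]$. By
\eqref{e-levi}, its value at $\lambda\theta(x_0)$ is
\[i\lambda\,\theta([Z,\ol Z])=-i\lambda\,d\theta(Z,\ol Z)=-2\lambda.\]
Therefore \emph{Lemma~\ref{l-energy} applies at every $\rho\in\Sigma^-$, both
with $L=Z$ and with $L=\ol Z^*$}. Also, by \eqref{e-kohn} and \eqref{e-local},
for each $u\in L^2(X)$ there is $v\in L^2(X)$ with
\begin{equation}\label{e-potential}
u-Su=\ol Z^*v\quad\text{near }x_0.
\end{equation}

\begin{lem}\label{l-szego}
{\rm(i)} If $u\in L^2(X)$ and $s\in\Real$, then $\ol Su\in H^s_\rho$ for
$\rho\notin\Sigma^+$, and $Su\in H^s_\rho$ for $\rho\notin\Sigma^-$.

{\rm(ii)} $S$ and $\ol S$ are continuous on $H^s$ for every $s\in\Real$. In
particular, they preserve $C^\infty(X)$.
\end{lem}

\begin{proof}
(i) We have $Z\ol Su=0$. The claim for $\ol Su$ follows from ellipticity outside
$\Sigma$, and from \eqref{e-half} with $L=Z$ on $\Sigma^-$. The claim for $Su$
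follows by conjugation.

(ii) Let $u\in H^s$, $s\geq0$, and let $\rho\in\Sigma^-$. Take $L=\ol Z^*$,
$h=-Su$, and $v$ as in \eqref{e-potential}. Near $x_0$ we have $Lv-h=u$ and
$L^*h=0$, so $Su\in H^s_\rho$ by \eqref{e-energy}. Together with (i), this gives
$Su\in H^s$. Now apply Lemma~\ref{l-soft} and conjugate.
\end{proof}

\section{Microlocal regularity for $\Pa$ and the proof of
Theorem~\ref{t-main}}\label{s-proof}

Put $\Pi_0=S+\ol S$. Since $\Pa S=0$ by \eqref{e-P} and $\Pa$ is real,
$\Pa\Pi_0=0$ on $L^2(X)$. By \eqref{e-P} and \eqref{e-local}, there is a first
order differential operator $R$ such that
\begin{equation}\label{e-factor}
\Pa=\big(Z^*Z\,\ol Z^*+R\big)\ol Z\quad\text{near }x_0.
\end{equation}
We can now prove \eqref{e-key}.

\begin{thm}\label{t-key}
If $u\in L^2(X)$ and $\Pa u\in H^s$, $s\in\Real$, then $u-\Pi_0u\in H^{s+2}$.
\end{thm}

\begin{proof}
We show that $u-\Pi_0u\in H^{s+2}_\rho$ for every $\rho$. Outside $\Sigma$ this
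follows from ellipticity, because $\Pa(u-\Pi_0u)=\Pa u$. Since $\Pa$ and $\Pi_0$
are real, the assertion for $u$ on $\Sigma^+$ is the assertion for $\ol u$ on
$\Sigma^-$. So let $\rho\in\Sigma^-$.

Put $w=\ol Zu$, and suppose that $w\in H^t_\rho$ for some $t\leq s+1$. By
\eqref{e-factor},
\[Z^*Z(\ol Z^*w)=\Pa u-Rw\in H^{t-1}_\rho.\]
Then \eqref{e-one} with $L=Z$ gives $\ol Z^*w\in H^t_\rho$, and \eqref{e-half}
with $L=\ol Z^*$ gives $w\in H^{t+1/2}_\rho$. Starting from $t=s+1-\frac k2$,
with $k$ a large integer, and repeating this step, we reach
\[w\in H^{s+3/2}_\rho.\]

Let $v$ be as in \eqref{e-potential}. Then $\ol Z\,\ol Z^*v=w$ near $x_0$, so
\eqref{e-one} with $L=\ol Z^*$ gives $\ol Z^*v\in H^{s+2}_\rho$. That is,
$u-Su\in H^{s+2}_\rho$. Finally, $\ol Su\in H^{s+2}_\rho$ by
Lemma~\ref{l-szego}(i).
\end{proof}

The rest of the proof is functional analysis. We treat the three projections
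together.

\begin{thm}\label{t-proj}
Let $E$ be any one of $\Pi$, $\tau$, $\tau_0$. Then $E\equiv\Pi_0$, and $E$ is
continuous on $H^s$ for every $s\in\Real$.
\end{thm}

\begin{proof}
For $u\in C^\infty(X)$, the CR function $f=Su$ is smooth by Lemma~\ref{l-szego}.
So ${\rm Re\,}f$ and ${\rm Im\,}f={\rm Re\,}(-if)$ belong to $\mathcal P_0$. By
density and conjugation, the ranges of $S$ and $\ol S$ lie in
$\hat{\mathcal P}_0\subset\Ran E$. Hence $E\Pi_0=\Pi_0$ and, taking adjoints,
\begin{equation}\label{e-absorb}
\Pi_0E=\Pi_0.
\end{equation}
Thus the self-adjoint operator $E-\Pi_0$ equals $(I-\Pi_0)E$. Since $\Pa E=0$,
Theorem~\ref{t-key} shows that it maps $L^2(X)$ into $C^\infty(X)$. By
Lemma~\ref{l-soft}, $E\equiv\Pi_0$. The continuity of $E$ now follows from
Lemma~\ref{l-szego}(ii).
\end{proof}

\begin{thm}\label{t-sa}
$\Pa$ is self-adjoint.
\end{thm}

\begin{proof}
Let $u\in\Dom\Pa$. If $g$ is smooth, so is $\Pi_0g$, and
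$(\Pa u\,|\,\Pi_0g)=(u\,|\,\Pa\Pi_0g)=0$. By density, $\Pa u\perp\Ran\Pi_0$.

Now let $u,v\in\Dom\Pa$. By Theorem~\ref{t-key}, $u_0=u-\Pi_0u$ and
$v_0=v-\Pi_0v$ lie in $H^2$. The symmetry of $\Pa$ extends from $C^\infty(X)$ to
$H^2$, because $\Pa:H^2\to H^{-2}$ is continuous. Hence
\[(\Pa u\,|\,v)=(\Pa u_0\,|\,v_0)=(u_0\,|\,\Pa v_0)=(u\,|\,\Pa v),\]
so the Hilbert space adjoint of $\Pa$ extends $\Pa$. Conversely, if $v$ is in the
domain of this adjoint, testing against smooth functions gives
$\Pa v\in L^2(X)$, that is, $v\in\Dom\Pa$.
\end{proof}

\begin{thm}\label{t-range}
$\Pa$ has closed range, and $N:H^s\to H^{s+2}$ is continuous for every
$s\in\Real$.
\end{thm}

\begin{proof}
Put $\mathcal D=\Dom\Pa\cap(\Ker\Pa)^\perp$. By \eqref{e-absorb} with $E=\Pi$,
the operator $\Pi_0$ vanishes on $\mathcal D$. So Theorem~\ref{t-key} becomes
\begin{equation}\label{e-reg}
u\in\mathcal D,\quad\Pa u\in H^s\quad\Longrightarrow\quad u\in H^{s+2}.
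\end{equation}
The space $\mathcal D$ is complete in the graph norm. The case $s=0$ and the
closed graph theorem therefore give $\norm{u}_2\leq C(\norm{\Pa u}+\norm{u})$ on
$\mathcal D$. If there were unit vectors $u_j\in\mathcal D$ with
$\norm{\Pa u_j}\to0$, then by Rellich's theorem a subsequence would converge in
$L^2(X)$ to a unit vector in $\Ker\Pa\cap(\Ker\Pa)^\perp$, which is impossible.
Hence $\norm{u}\leq C\norm{\Pa u}$ on $\mathcal D$, and $\Pa$ has closed range.

By Theorem~\ref{t-sa}, this range is $(\Ker\Pa)^\perp$, and the partial inverse
$N$ is bounded and self-adjoint. If $f\in H^s$, $s\geq0$, then
$Nf\in\mathcal D$, and $\Pa Nf=f-\Pi f\in H^s$ by Theorem~\ref{t-proj}. So
$Nf\in H^{s+2}$ by \eqref{e-reg}. Lemma~\ref{l-soft} with $m=2$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Theorems~\ref{t-proj}, \ref{t-sa} and~\ref{t-range} contain every assertion
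except \eqref{e-kernel}. The kernel of $\ol S$ is the complex conjugate of that
of $S$, so \eqref{e-kernel} follows from \eqref{e-equiv} and
Theorem~\ref{t-BS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-finite}]
The orthogonal projections onto the three spaces are $\Pi-\tau$, $\Pi-\tau_0$
and $\tau-\tau_0$. They are smoothing by \eqref{e-equiv}. So their ranges
consist of smooth functions and, being compact projections, they have finite
rank.
\end{proof}

\begin{rem}
The relation $\ol SS\equiv0$, which is an input to the earlier proofs, is a
consequence of this one: $\ol SS=(\Pi_0-\Pi)S$.
\end{rem}

\begin{rem}\label{r-axioms}
In~\cite{Hs15}, $\Pa$ is described as a real symmetric differential operator
which annihilates $\mathcal P$ and differs from $\Box_b\ol\Box_b$ by a certain
operator of order at most two. These properties alone imply \eqref{e-factor},
which is the local form of \eqref{e-P} and is all that we used.

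Indeed, by conjugation, $D=\Pa-\ol\Box_b\Box_b$ has order at most two, and it
annihilates global smooth CR functions. Among the components of a CR embedding
there are two, $z_1$ and $z_2$, with $dz_1\wedge dz_2\neq0$ at $x_0$. Near $x_0$,
choose complex vector fields $Y_1,Y_2$ with $Y_jz_k=\delta_{jk}$. Then
$Y_1,Y_2,\ol Z$ is a frame, so
\[D=\sum_{j+k\leq2}c_{jk}Y_1^jY_2^k+R\ol Z\]
with $R$ of order at most one. Applying $D$ to $(z_1-z_1(x))^j(z_2-z_2(x))^k$
and evaluating at $x$ gives $c_{jk}(x)=0$. Hence $D=R\ol Z$ near $x_0$.
\end{rem}

\section{Spectral theory for $\Pa$}\label{s-spec}

\begin{proof}[Proof of Theorem~\ref{t-spec}]
On $(\Ker\Pa)^\perp$, the operator $N$ is self-adjoint and is the inverse of
$\Pa$. It is compact by \eqref{e-cont} and Rellich's theorem. So
$(\Ker\Pa)^\perp$ has an orthonormal basis of eigenfunctions of $\Pa$, with real
eigenvalues $\lambda_j\neq0$ satisfying $\abs{\lambda_j}\to\infty$. It follows
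that $\Spec\Pa=\set{0,\lambda_1,\lambda_2,\ldots}$ and that each $\lambda_j$ has
finite multiplicity. If $u\in\Dom\Pa$ and $\Pa u=\lambda u$ with $\lambda\neq0$,
then $u=\lambda^kN^ku\in H^{2k}$ for every $k\geq1$, so $u$ is smooth.
\end{proof}

\end{document}
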